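\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Narrowing of energy distributions for every landscape and every cooling history in the trap model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the distribution of inherent structure energies in the trap model, for a general density of states and an arbitrary monotone thermal history. We prove that on cooling it is at all times narrower, in convex order, than the equilibrium distribution with the same mean, and that on heating it is broader. The proof identifies a depth-resolved fictive temperature that remains ordered in depth. The same ordering fixes the sign of the Kovacs hump at all times, for temperature changes of any size. When the depth scale of the landscape is large we obtain the width explicitly. It depends only on the bath and fictive temperatures, and it is smallest when the second is twice the first.
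\end{abstract}

\maketitle

A liquid that is cooled faster than it can relax lags behind its bath. The lag is usually summarized by a fictive temperature $T_{\rm f}$, the temperature at which the equilibrium liquid has the same average energy~\cite{tool}. Fluctuations, however, need not match when averages do. Saika-Voivod and Sciortino~\cite{svs} showed this for the inherent structure (IS) energy of a Lennard-Jones mixture. In five simulated temperature jumps the distribution first became narrower, and it widened again only for the milder quenches. A two-temperature theory failed to reproduce this evolution, and the authors pointed to a master equation description as the next step.

Later studies followed this route with the trap model~\cite{dyre,bouchaud,mb}, which captures several features of the hopping between metabasins in small simulated systems~\cite{denny,hds}. For a Gaussian density of states, Rehwald {\it et al.}~\cite{rehwald} (see also Ref.~\cite{diez}) found narrowing after a quench and broadening after an up-jump, in qualitative agreement with molecular dynamics. Diezemann and Heuer~\cite{dh} related these changes of width to the sign of the Kovacs hump~\cite{kovacs}. The evidence consists of numerical solutions for selected jumps, an approximate solution and a short-time expansion. Constant-rate cooling has been treated numerically and by approximations~\cite{dyre}. For the hump there are also results in linear response~\cite{prados} and for an exponential density of states~\cite{bertin}. To our knowledge, it has not been established that the narrowing holds at all times even for the Gaussian model, nor whether it depends on the landscape or on the way the liquid is cooled.

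In this Letter we prove that, within the trap model, narrowing is a general law. It holds for every landscape and every monotone cooling schedule, and for every convex measure of spread. We also prove the sign of the Kovacs hump in the same generality, and we calculate the size of the narrowing for deep landscapes.

We describe a rearranging region by the depth $E$ of its basin, i.e., minus its IS energy up to a constant. The density of states $\rho$ is any probability distribution, discrete or continuous, that is not concentrated at one point and for which $Z(\theta)=\int e^{\theta E}d\rho$ is finite for all real $\theta$. A basin is left at rate $r=e^{-\beta(t)E}$, where $\beta=1/T_{\rm b}$ is the inverse bath temperature, and the next basin is drawn from $\rho$. Writing the distribution of depths as $q(E,t)\,d\rho$, we have
\begin{equation}\label{me}
\partial_t q=J(t)-rq,\qquad J(t)=\int rq\,d\rho .
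\end{equation}
A time-dependent prefactor common to all rates only changes the clock. Equilibrium at inverse temperature $\theta$ is $q^\theta=e^{\theta E}/Z(\theta)$, with averages $\langle\cdot\rangle_\theta$.

The system starts in equilibrium at $\beta_{\rm i}$. We speak of cooling if $\beta(t)\ge\beta_{\rm i}$ is nondecreasing, and of heating if $\beta(t)\le\beta_{\rm i}$ is nonincreasing. All temperatures are positive and finite, and jumps are allowed. Averages at time $t$ are written $\langle\cdot\rangle_{\rm ag}$, and $\beta_{\rm f}=1/T_{\rm f}$ is defined by $\langle E\rangle_{\rm ag}=\langle E\rangle_{\beta_{\rm f}}$. Our results are the following.

(A) On cooling, at every time and for every convex function $\phi$ of at most exponential growth,
\begin{equation}\label{cx}
\langle\phi\rangle_{\rm ag}\le\langle\phi\rangle_{\beta_{\rm f}} .
\end{equation}
In particular $\sigma_{\rm ag}^2\le\sigma_{\rm eq}^2(T_{\rm f})$, where $\sigma^2$ is the variance of $E$. On heating both inequalities are reversed. If the depth is unbounded above, the variance inequality is strict as soon as the bath has spent a positive time away from $\beta_{\rm i}$.

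(B) Suppose that cooling is interrupted at any time $t_{\rm w}$ and that the bath is then held at $T_{\rm f}(t_{\rm w})$. At all later times the mean IS energy is at or above its equilibrium value. After heating it is at or below that value.

(C) Let $\rho(E)\propto e^{NS(E/N)}$, where $S$ is a $C^2$ function with $S''<0$ whose derivative takes all real values. Consider a single quench to $\beta>\beta_{\rm i}$. Fix $\alpha$ with $\beta_{\rm i}/\beta<\alpha<1$, define $v$ by $S'(v)=-\alpha\beta$, and observe the system at time $t_N=e^{\beta Nv}$. As $N\to\infty$, $T_{\rm b}/T_{\rm f}\to\alpha$ and
\begin{equation}\label{width}
\sigma_{\rm ag}^2\to\pi^2T_{\rm b}^2\left[\frac{1}{\sin^2\pi\alpha}-\frac16\right].
\end{equation}

Equation~(\ref{cx}) is called convex order, and it is preserved under sums of independent variables~\cite{ss}. Hence (A), like (B), also holds for a sample made of any number of independent, identical regions.

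We begin the derivation with finitely many levels $E_1<\dots<E_n$, of weights $\rho_j>0$, and with a bath temperature that changes in finitely many steps. Let $R(x)=\sum_{E_j>x}\rho_j$, $R_k=R(E_k)$ and $R_0=1$. The useful variables are
\begin{equation}\label{Q}
Q_k=\sum_{j>k}\rho_j\,(q_j-q_k),\qquad 1\le k\le n-1,
\end{equation}
with $Q_0=1$ and $Q_n=0$. Setting $q_0=0$, they satisfy $Q_k-Q_{k+1}=R_k(q_{k+1}-q_k)$. Thus the distribution is a combination of truncated densities of states, in which $\rho$ conditioned on $j>k$ has weight $Q_k-Q_{k+1}$. (Mixtures of truncated distributions are used in a similar way in Markov chain duality~\cite{df}.) Summation by parts gives
\begin{gather}
q_k=1+\sum_{l=1}^{k-1}\Big(\frac1{R_l}-\frac1{R_{l-1}}\Big)Q_l-\frac{Q_k}{R_{k-1}},\label{qk}\\
\langle\phi\rangle=\int\phi\,d\rho+\sum_{k=1}^{n-1}Q_k\,y_k[\phi],\label{avg}\\
y_k[\phi]=\frac{\rho_k}{R_{k-1}R_k}\int_{E_k}^\infty\phi'(x)R(x)\,dx .\label{y}
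\end{gather}

In equilibrium,
\begin{equation}\label{Qeq}
Q_k^\theta=\int_{E_k}^\infty f_\theta\,dx,\qquad
f_\theta(x)=\frac{\theta e^{\theta x}R(x)}{Z(\theta)} .
\end{equation}
The $f_\theta$ form an exponential family of probability densities. If $\bar x$ is the mean of $f_\theta$, then $\partial_\theta Q_k^\theta=G(E_k)$, where
\begin{equation}
G(x)=\int_x^\infty(u-\bar x)f_\theta(u)\,du>0\quad(x<E_n).
\end{equation}
So $Q_k^\theta$ increases strictly from $0$ to $1$ as $\theta$ goes from $0$ to $\infty$. We define the inverse fictive temperature $\theta_k$ of level $k$ by $Q_k=Q_k^{\theta_k}$. The central fact is that, on cooling,
\begin{equation}\label{order}
\beta\ge\theta_1\ge\theta_2\ge\dots\ge\theta_{n-1}\ge\beta_{\rm i},
\end{equation}
while on heating all these inequalities are reversed.

To prove the outer inequalities, note that $J$ drops out of the equation for $Q_k$:
\begin{align}
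\dot Q_k&=\sum_{j>k}\rho_j\,(r_kq_k-r_jq_j)\label{dQ1}\\
&=b_kq_k-\bar r_kQ_k+\sum_{l=k+1}^{n-1}g_lQ_l .\label{dQ2}
\end{align}
Here $\bar r_k=R_k^{-1}\sum_{j>k}\rho_jr_j$, $b_k=R_k(r_k-\bar r_k)>0$ and $g_l=\bar r_{l-1}-\bar r_l>0$. By Eq.~(\ref{qk}), at fixed temperature this reads $\dot Q=AQ+{\rm const}$, where the off-diagonal entries of $A$ are nonnegative. Hence $e^{At}$ has nonnegative entries and a positive diagonal.

The vector $\dot Q$ vanishes before the first step, and it evolves with $e^{At}$ between steps. When $\beta$ increases by $\Delta$, Eq.~(\ref{dQ1}) shows that the new $\dot Q_k$ is at least $e^{-\Delta E_k}$ times the old one. Therefore
\begin{equation}\label{mono}
\dot Q_k\ge0
\end{equation}
throughout cooling, and $\theta_k\ge\beta_{\rm i}$. The vector $Q^\beta-Q$ also evolves with $e^{At}$. By induction it is strictly positive at the start of each stage, so $\theta_k<\beta$ from the first step on. By Eq.~(\ref{avg}), the average of every increasing function of $E$ is nondecreasing in time. For heating, the same argument reverses each of these inequalities.

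Next we show that neighboring $\theta_k$ cannot cross. Suppose that Eq.~(\ref{order}) holds at some instant and that $\theta_k=\theta_{k+1}=\theta$. The differences $D_l=Q_l-Q_l^\theta$ are then nonnegative for $l<k$, zero for $l=k,k+1$, and nonpositive for $l>k+1$. It follows from Eq.~(\ref{qk}) that
\begin{equation}
\delta\equiv q_k-q_k^\theta=q_{k+1}-q_{k+1}^\theta\ge0 .
\end{equation}
We also have $\epsilon\equiv-\sum_{l>k+1}g_lD_l\ge0$. For $j=k$ and $j=k+1$, Eq.~(\ref{dQ2}) equals its value at $q^\theta$ plus $b_j\delta-\epsilon$. That value is
$(\beta-\theta)Z(\theta)^{-1}\int_{E_j}^\infty e^{(\theta-\beta)x}R\,dx$, and $b_j=\beta\int_{E_j}^\infty e^{-\beta x}R\,dx$. Consequently
\begin{equation}\label{tie}
\dot\theta_j=\frac{V(E_j)-\epsilon}{G(E_j)},\qquad V(x)=\int_x^\infty af_\theta\,du,
\end{equation}
where
\begin{equation}
a(x)=\frac{\beta-\theta}{\theta}\,e^{-\beta x}+\frac{\beta Z(\theta)\delta}{\theta}\,e^{-(\beta+\theta)x}
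\end{equation}
is positive and decreasing.

The ratio $V/G$ decreases strictly for $x<E_n$. Indeed,
\begin{equation}
G^2\,(V/G)'=f_\theta\,[(x-\bar x)V-aG].
\end{equation}
The bracket is clearly negative for $x\le\bar x$. For $x>\bar x$ it is negative because $V<a(x)F$ and $G>(x-\bar x)F$, with $F=\int_x^\infty f_\theta\,du$.

Now regard $\dot\theta_k-\dot\theta_{k+1}$, given by Eq.~(\ref{tie}), as an affine function of $\epsilon$. At $\epsilon=0$ it is positive, because $V/G$ decreases. At $\epsilon=V(E_{k+1})$ it equals $[V(E_k)-V(E_{k+1})]/G(E_k)$, which is also positive. The actual $\epsilon$ lies between these two values, since $V(E_{k+1})-\epsilon=\dot Q_{k+1}\ge0$ by Eq.~(\ref{mono}). Hence $\dot\theta_k>\dot\theta_{k+1}$.

Every tie is therefore broken in the direction of Eq.~(\ref{order}), so if the order holds at one time it holds on an interval to the right of that time. It holds initially and it is a closed condition, so it holds always. On heating, $\beta-\theta$, $\delta$, $\epsilon$ and $\dot Q$ all have the opposite sign, and the argument applies to $-a$, $-V$ and $-\epsilon$.

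Inequality~(\ref{cx}) now follows by a single-crossing argument, in the manner of Karlin and Novikoff~\cite{kn}. Since $y_k[E]>0$, $\beta_{\rm f}$ lies between $\theta_{n-1}$ and $\theta_1$. From here on let $D_k=Q_k-Q_k^{\beta_{\rm f}}$, and let $p$ be the last index with $\theta_p\ge\beta_{\rm f}$. Then $D_k\ge0$ for $k\le p$ and $D_k\le0$ for $k>p$. Equality of the means gives $\sum_kD_ky_k[E]=0$. The ratio $s_k=y_k[\phi]/y_k[E]$ is the average of $\phi'$ over $x>E_k$ with weight $R$, so it is nondecreasing in $k$ when $\phi$ is convex. Therefore
\begin{equation}
\langle\phi\rangle_{\rm ag}-\langle\phi\rangle_{\beta_{\rm f}}
=\sum_kD_k\,y_k[E]\,(s_k-s_p)\le0 .
\end{equation}
On heating we take for $p$ the last index with $\theta_p\le\beta_{\rm f}$, and the $D_k$ have the opposite signs.

To pass to a general landscape and schedule, we use the integrated form of Eq.~(\ref{me}),
\begin{equation}\label{duh}
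q(E,t)=q^{\beta_{\rm i}}(E)K(E;0,t)+\int_0^tJ(s)K(E;s,t)\,ds,
\end{equation}
with $K=\exp[-\int_s^tr\,dt']$. Inserted in the definition of $J$, it gives a linear Volterra equation with a locally bounded kernel and source, which has a unique solution. By truncating and binning, approximate $\rho$ with finite sets of levels so that the integrals of all continuous, exponentially bounded functions converge. Approximate $\beta(t)$ almost everywhere by monotone step functions. The kernels and sources then converge boundedly almost everywhere, and by Gronwall's inequality $J$ converges in $L^1$ on bounded intervals. Thus $q$ converges locally uniformly in $E$, under a common bound of the form ${\rm const}\times(1+e^{\beta_{\rm i}E})$. All the averages above converge. So does $\beta_{\rm f}$, because $\langle E\rangle_\theta$ is continuous and strictly increasing in $\theta$. Equation~(\ref{cx}) and the monotonicity of averages in time survive the limit.

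It remains to prove strictness in (A). The difference of the two sides of Eq.~(\ref{cx}) for $\phi=\max(E-x,0)$ has one sign, and its integral over $x$ is half the difference of the variances. Equal variances therefore force $q=q^{\beta_{\rm f}}$. By Eq.~(\ref{duh}), $q/q^{\beta_{\rm i}}\to1$ as $E\to\infty$, so for unbounded depths $\beta_{\rm f}=\beta_{\rm i}$. Monotonicity in time then makes the distribution constant up to $t$. By Eq.~(\ref{me}) this requires $\beta=\beta_{\rm i}$ at almost all earlier times, which completes the proof of (A).

We turn to the cross-over experiment (B). By the limit just described, it is enough to treat finitely many levels and steps. Put $\theta=\beta_{\rm f}(t_{\rm w})$, and evaluate $D_k$ and $p$ at $t_{\rm w}$. Let $m(x)$ be the mean depth a time $\tau>0$ after the switch, for a region that starts at depth $x$. Conditioning on the first jump,
\begin{equation}
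m(x)=xe^{-r\tau}+\int_0^\tau re^{-ru}\,\bar m(\tau-u)\,du,\quad r=e^{-\theta x},
\end{equation}
where $\bar m$ is the mean depth for a start from $\rho$. This formula defines $m$ for all real $x$. The start from $\rho$ has $Q_k=0$ and $\dot Q_k=b_k>0$. The positivity of $e^{At}$ thus shows that $\bar m$ is increasing and that $\bar m\le\langle E\rangle_\theta$. Stationarity gives $\langle m\rangle_\theta=\langle E\rangle_\theta$, so the excess mean depth at time $\tau$ is
\begin{equation}\label{H}
H=\sum_kD_k\,y_k[m-cx]
\end{equation}
for any constant $c$. We must show that $H\le0$ after cooling. This needs more than (A), because $m$ is not convex.

We first establish a sign property for $0\le c\le1$. Let $\ell(u)=(\ln u+\gamma)/\theta$, with $\gamma$ Euler's constant, so that $x/r=\int_0^\infty\ell(u)e^{-ru}du$. For any constant $d$, the function $(m-cx-d)/r$ is the Laplace transform of
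\begin{equation}
\kappa(u)=\begin{cases}\bar m(\tau-u)-c\,\ell(u)-d,&u<\tau,\\
\ell(u-\tau)-c\,\ell(u)-d,&u>\tau.\end{cases}
\end{equation}
The first branch decreases, and the second increases from $-\infty$. Hence $\kappa$ is negative on a single interval. A Laplace transform has no more sign changes than the original function, and if both have two then the sign patterns agree~\cite{karlin}. So $m-cx-d$ never shows the pattern $(-,+,-)$. Since $d$ is arbitrary, $m-cx$ first decreases and then increases, with one of the two parts possibly absent. It is analytic and nonconstant, so it has no flat pieces. Equation~(\ref{y}) then gives
\begin{equation}\label{sign}
y_k[m-cx]\ge0\ \Rightarrow\ y_l[m-cx]>0\ \text{ for all } l>k .
\end{equation}

We also need a consequence of Eq.~(\ref{order}). An exponential family conditioned on a half-line is again an exponential family. Hence $Q_{k+1}^\theta/Q_k^\theta$ increases with $\theta$, and $(1-Q_k^\theta)/(1-Q_{k+1}^\theta)$ decreases. For $k>p$ we have $\theta_{k+1}\le\theta_k<\theta$, so
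\begin{equation}
\frac{Q_{k+1}}{Q_k}\le\frac{Q_{k+1}^{\theta_k}}{Q_k^{\theta_k}}\le\frac{Q_{k+1}^\theta}{Q_k^\theta}.
\end{equation}
For $k<p$ we have $\theta_k\ge\theta_{k+1}\ge\theta$, so
\begin{equation}
\frac{1-Q_k}{1-Q_{k+1}}\le\frac{1-Q_k^{\theta_{k+1}}}{1-Q_{k+1}^{\theta_{k+1}}}\le\frac{1-Q_k^\theta}{1-Q_{k+1}^\theta}.
\end{equation}
We can therefore write
\begin{equation}\label{w}
D_k=\begin{cases}w_k(1-Q_k^\theta),&k\le p,\\-w_kQ_k^\theta,&k>p,\end{cases}
\end{equation}
where $w_k\ge0$ is nonincreasing for $k\le p$ and nondecreasing for $k>p$.

Let $s=y_p[m]/y_p[x]$. There are three cases.

If $0\le s\le1$, choose $c=s$. By Eq.~(\ref{sign}), every term of Eq.~(\ref{H}) is nonpositive.

If $s>1$, choose $c=1$. The terms with $k>p$ are nonpositive. The numbers $(1-Q_k^\theta)\,y_k[m-x]$ change sign at most once, from negative to positive. By Eq.~(\ref{avg}), in which $Q_k\equiv1$ describes the point mass at $E_n$, their total is $m(E_n)-E_n\le0$. All their partial sums starting at $k=1$ are thus nonpositive. Summing by parts against the nonincreasing $w_k$ shows that the terms with $k\le p$ also have a nonpositive sum.

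If $s<0$, choose $c=0$. The terms with $k\le p$ are nonpositive. The numbers $Q_k^\theta\,y_k[m]$ change sign at most once, from negative to positive, and their total is $\langle E\rangle_\theta-\bar m(\tau)\ge0$. All their partial sums ending at $k=n-1$ are thus nonnegative. Summing by parts against the nondecreasing $w_k$ shows that the terms with $k>p$ have a nonpositive sum in Eq.~(\ref{H}).

In each case $H\le0$. After heating, the two chains of inequalities preceding Eq.~(\ref{w}) are reversed, $-D_k$ has the form~(\ref{w}), and $H\ge0$. This proves (B).

Finally we calculate the width in (C). Put $z=\beta(E-Nv)$, and let $W(\xi)=\langle e^{\eta z}\rangle_{\rm ag}$ at time $\xi t_N$, where $|\eta|<\min(\alpha-\beta_{\rm i}/\beta,\,1-\alpha)$. For $\lambda>0$ define
\begin{equation}
I_\theta(\eta)=\Big\langle\frac{\lambda e^{(1+\eta)z}}{1+\lambda e^z}\Big\rangle_\theta ,
\end{equation}
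where $\theta=0$ denotes the average over $\rho$. Take the Laplace transform of Eq.~(\ref{me}) at $\lambda/t_N$, and eliminate the transform of $J$ by normalization. This gives the exact relation
\begin{equation}\label{lap}
\lambda\!\int_0^\infty\! e^{-\lambda\xi}W\,d\xi
=I_{\beta_{\rm i}}(\eta)+[1-I_{\beta_{\rm i}}(0)]\,\frac{I_0(\eta)}{I_0(0)} .
\end{equation}

By concavity of $S$, $\rho(E)/\rho(Nv)\le e^{-\alpha z}$, and the ratio tends to this bound at fixed $z$ as $N\to\infty$. For $0<\mu<1$,
\begin{equation}
\int_{-\infty}^\infty e^{-\mu z}\frac{\lambda e^z}{1+\lambda e^z}\,dz=\frac{\pi\lambda^\mu}{\sin\pi\mu}.
\end{equation}
Dominated convergence thus gives $I_0(\eta)/I_0(0)\to C\lambda^{-\eta}$, with $C=\sin\pi\alpha/\sin\pi(\alpha-\eta)$. In the same way, the initial density is at most $e^{-(\alpha-\beta_{\rm i}/\beta)z}$ times its value at $Nv$. That value tends to zero exponentially in $N$, because $v$ does not maximize $S(u)+\beta_{\rm i}u$. Hence both terms $I_{\beta_{\rm i}}$ in Eq.~(\ref{lap}) vanish in the limit.

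The continuity theorem for Laplace transforms~\cite{feller} now yields $\int_0^\xi W\,d\xi'\to C\xi^{1+\eta}/\Gamma(2+\eta)$ for all $\xi>0$. We showed above that $W$ is monotone in time. These integrals are therefore convex or concave in $\xi$, and their derivatives converge too. At $\xi=1$,
\begin{equation}\label{mgf}
\langle e^{\eta z}\rangle_{\rm ag}\to\frac{\sin\pi\alpha}{\Gamma(1+\eta)\,\sin\pi(\alpha-\eta)} .
\end{equation}
Convergence on an interval around $\eta=0$ implies convergence of all moments. The second derivative of the logarithm of Eq.~(\ref{mgf}) at $\eta=0$ is $\pi^2/\sin^2\pi\alpha-\pi^2/6$, which is Eq.~(\ref{width}). Moreover $\langle E\rangle_{\rm ag}/N\to v$, while $\langle E\rangle_\theta/N$ tends to the solution of $S'(u)=-\theta$, which increases strictly with $\theta$. Thus $\beta_{\rm f}\to\alpha\beta$, and (C) is proved.

The limiting law in Eq.~(\ref{mgf}) is the scaling distribution found by Monthus and Bouchaud for an exponential density of states. They also proposed its approximate use, with a slowly drifting exponent, for Gaussian landscapes~\cite{mb}; see Ref.~\cite{kurchan} for a recent discussion. What we add is the convergence of moments, from any initial temperature, which is needed to draw conclusions about the width.

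These conclusions differ markedly from the two-temperature theory examined in Ref.~\cite{svs}. For a Gaussian landscape with identical basin shapes, that theory gives $\sigma_{\rm ag}^2/\sigma_{\rm eq}^2=T_{\rm b}/T_{\rm f}$, a finite fraction that grows throughout aging. In Eq.~(\ref{width}) the variance remains of order $T_{\rm b}^2$, whereas $\sigma_{\rm eq}^2$ is of order $N$. It is also nonmonotonic. If $T_{\rm i}>2T_{\rm b}$, the limiting width decreases until $T_{\rm f}=2T_{\rm b}$, where $\sigma_{\rm ag}=\pi\sqrt{5/6}\,T_{\rm b}$, and it increases afterwards. This suggests why only narrowing was seen in the quenches of Ref.~\cite{svs} to $T_{\rm b}=0.25$ and $0.1$, where widening would have to wait for $T_{\rm f}<0.5$ and $T_{\rm f}<0.2$. The comparison is only qualitative, since Eq.~(\ref{width}) is asymptotic.

In conclusion, in the trap model every monotone cooling history leaves deep basins with a fictive temperature at least as high as that of shallow ones. This ordering makes the energy distribution narrower than that of the liquid with the same mean energy, and it fixes the sign of the cross-over effect. Heating reverses both statements. Two glasses of equal energy, one reached by cooling and the other by heating, therefore have fluctuations on opposite sides of the equilibrium value. We stress that these are theorems about Eq.~(\ref{me}). They do not cover correlations between successive basins, general couplings between regions, or the changes of basin shape reported in Ref.~\cite{svs}. Since (A) and (B) contain no landscape parameters, a violation of either in a simulation would rule out every description by independent, identical traps obeying Eq.~(\ref{me}).

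\end{document}
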